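\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{defn}[proposition]{Definition}

\newcommand{\pcf}{{\rm pcf}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\pp}{{\rm pp}}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\GCH}{{\sf GCH}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\done}[1]{\hfill $\square$ {\scriptsize (#1)}\bigskip}

\begin{document}

\begin{center}
{\Large \bf Pcf theory and arbitrary inner models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\footnotesize {\it Mathematics Subject Classification.}
Primary 03E04. Secondary 03E35, 03E45, 03E55.}
\end{center}

\begin{abstract}
\noindent {\bf Theorem \ref{main1}} (for $\aleph_\omega$).
If $\pp(\aleph_\omega)>\aleph_{\omega_1}$, then $\aleph_{\omega_1+1}$ is
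inaccessible in every inner model of $\GCH$ in which square holds at all
singular cardinals. If also $2^{\aleph_1}\leq\aleph_{\omega_1}$, then no inner
model in which $\aleph_{\omega_1}$ is a strong limit computes its successor
correctly.

\bigskip
\noindent {\bf Theorem \ref{main2}} (special case).
If $\kappa$ is singular of uncountable cofinality and $\GCH$ holds on a
stationary, co-stationary subset of $\kappa$, then no inner model of $\GCH$
computes $\kappa^+$ correctly.

\bigskip
\noindent These hypotheses are the ones from which Gitik, Schindler, and Shelah
obtained Woodin cardinals by analyzing the core model. The theorems above place
no bound on the large cardinals of the inner model. They therefore restrict
forcing constructions from any large cardinal assumption whatsoever. The proofs
use no fine structure. They rest on characterizations of the underlying pcf
statements by trees of Kurepa type.
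\end{abstract}

\section{Introduction and statements of results.}

Shelah proved that $\pp(\aleph_\omega)<\aleph_{\omega_4}$, and hence that
$2^{\aleph_\omega}<\aleph_{\omega_4}$ if $\aleph_\omega$ is a strong limit
(cf.~\cite{card-arithmetic}). Whether $\omega_4$ can be replaced by $\omega_1$
is the first problem on his list \cite{sh666}. More generally, for a limit
ordinal $\alpha<\aleph_\alpha$ set
$${\sf a}_\alpha=\Reg\cap(|\alpha|^+,\aleph_\alpha).$$
One asks whether $\max\pcf({\sf a}_\alpha)<\aleph_{|\alpha|^+}$.
For $\alpha=\omega$ the left side is $\pp(\aleph_\omega)$. The analogous
statement for sets which are not intervals can fail: Gitik \cite{short2} gives
a model with a countable set whose pcf is uncountable.

A second problem concerns Silver's theorem (cf.~\cite[Problem 4]{gitik-icm}).
If $\kappa$ is singular of uncountable cofinality, must $\GCH$ either hold on a
club or fail on a club below $\kappa$? Gitik, Schindler, and Shelah
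\cite[Theorem 1.2]{GSS} proved that it must, provided that the following
principle holds.

\medskip
\noindent $(*)_\kappa$ \ Some strictly increasing continuous sequence
$(\kappa_i \mid i<\cf(\kappa))$ of singular cardinals with supremum $\kappa$
satisfies $\max\pcf\{\kappa_j^+\mid j<i\}=\kappa_i^+$ at all limit ordinals
$i<\cf(\kappa)$.

\medskip
The main results of \cite{GSS}, which extend \cite{schindler}, say that a
negative answer to either problem implies the existence of $M_n^\#$ for all
$n$. (For the first problem there are additional assumptions on the power
function.) The proofs use the covering argument to dominate functions in
$\prod_i\kappa_i^+$ by functions from the core model. They show how much
strength a counterexample needs. They put no restriction on a forcing
construction which starts from, say, a supercompact cardinal.

We show that the obstruction found in \cite{GSS} is not specific to the core
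model. It comes from any inner model with a tame power function which computes
one successor cardinal correctly. Throughout, an inner model is a transitive
class model of $\ZFC$ containing all ordinals. Cardinalities, cofinalities, and
successors are computed in $V$ unless we say otherwise.

\begin{thm}\label{main1}
Let $\alpha<\aleph_\alpha$ be a limit ordinal. Let $\kappa$ be a singular
cardinal with $\cf(\kappa)>|\alpha|$ and $\kappa<\max\pcf({\sf a}_\alpha)$.
Let $W$ be an inner model.

(a) If $W$ satisfies $\GCH$ and $\square_\rho$ for all its singular cardinals
$\rho$, then $\kappa^+$ is inaccessible in $W$.

(b) If $2^{\cf(\kappa)}\leq\kappa$ and $W$ contains at most $\kappa$ bounded
subsets of $\kappa$, then $|{\cal P}(\kappa)\cap W|=\kappa$. In particular,
$\kappa^{+W}<\kappa^+$.
\end{thm}

\begin{thm}\label{main2}
Let $\kappa$ be singular of uncountable cofinality. Let $W$ be an inner model
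such that $|{\cal P}(\rho)\cap W|\leq\rho^+$ for a club of cardinals
$\rho<\kappa$. Then each of the following implies $(*)_\kappa$.

(a) $\kappa$ is a strong limit and $|{\cal P}(\kappa)\cap W|>\kappa$.

(b) $\kappa^{+W}=\kappa^+$, and in $W$ either $\kappa$ is regular or
$\square_\kappa$ holds.

\noindent Consequently, if $\{\rho<\kappa\mid 2^\rho=\rho^+\}$ is stationary
and co-stationary, then $\kappa^{+W}<\kappa^+$.
\end{thm}

When $W$ is the ground model of a forcing extension, Theorem \ref{main1} gives
the conjectured bound for a large class of models.

\begin{cor}\label{forcing}
Let $W\models\GCH$, and let $V$ be an extension of $W$ in which $\aleph_\omega$
is a strong limit. Then $2^{\aleph_\omega}<\aleph_{\omega_1}$ holds in $V$ if
the $W$-successor of $\aleph_{\omega_1}^V$ is a cardinal of $V$. If $W$
satisfies square at its singular cardinals, it suffices that
$\aleph_{\omega_1+1}^V$ is not inaccessible in $W$.
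\end{cor}

Note that $W$ may be any intermediate model. One cannot first arrange the
future $\aleph_{\omega_1}$ and its successor in a model of $\GCH$ and
afterwards raise $2^{\aleph_\omega}$ past them.

Both theorems go through the following notion.

\begin{defn}\label{spread}
Let $T$ be a tree of regular uncountable height $\delta$, with levels $T_i$.
A {\em branch} is a chain which meets every level. A set $Y$ {\em captures} a
branch $b$ if $|b\cap Y|=\delta$. A family of branches is
$\kappa$-{\em spread} if no set of size less than $\kappa$ captures more than
$\kappa$ of its members.
\end{defn}

A branch is determined by any cofinal subset. So if $\kappa$ is a strong limit,
every family of branches is $\kappa$-spread.

\begin{thm}\label{main3}
(a) Let $\delta$ be an infinite successor cardinal and $\kappa=\aleph_\delta$.
The following are equivalent.

\quad (i) $\max\pcf(\Reg\cap(\delta,\aleph_\alpha))<\kappa$ for all limit
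$\alpha<\delta$ with $\aleph_\alpha>\delta$.

\quad (ii) Some tree of height $\delta$ and size at most $\kappa$ has a
$\kappa$-spread family of $\kappa^+$ branches.

(b) Let $\kappa$ be singular of uncountable cofinality $\delta$. The following
are equivalent.

\quad (i) $(*)_\kappa$.

\quad (ii) There are a strictly increasing continuous sequence
$(\kappa_i\mid i<\delta)$ of cardinals with supremum $\kappa$ and a tree $T$ of
height $\delta$ such that $|T_i|\leq\kappa_i^+$ for all $i$ and $T$ has a
$\kappa$-spread family of $\kappa^+$ branches.
\end{thm}

These results fall short of deciding either problem. We prove neither the bound
$\aleph_{\omega_1}$ in $\ZFC$ nor the consistency of its failure. Together with
weak covering, our theorems give a short proof that the hypotheses of
\cite{GSS} yield an inner model with one Woodin cardinal (Corollary
\ref{woodin}). We do not recover the stronger conclusion that all $M_n^\#$
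exist.

The combinatorial tools are due to Shelah or modeled on his work. The relation
between pcf and the number of branches of a tree is the subject of
\cite[\S3]{sh430} and \cite[\S2]{sh589}. Lemma \ref{capture} and Theorem
\ref{main3}(a) are close to those results; we give a direct proof because we
need a form which is free of assumptions on $2^\delta$. That proof follows the
descent used for the cov vs.\ pp theorem (cf.~\cite[Ch.~II, \S5]{card-arithmetic}
and \cite{eisworth}). Lemma \ref{build} is a variant of the tree-like scales of
\cite[Ch.~II, \S3]{card-arithmetic}. The pressing down argument in Lemma
\ref{narrow} is the one of \cite{EHM}, familiar from Silver's theorem. Lemma
\ref{ads}(1) is from \cite[Ch.~XIII, \S4]{proper}. What we believe to be new
are Theorems \ref{main1} and \ref{main2} and the characterization of
$(*)_\kappa$.

\section{Some pcf theory.}

A set ${\sf a}$ of regular cardinals is progressive if
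$|{\sf a}|<\min({\sf a})$. We write $J_{\leq\kappa}[{\sf a}]$ for the ideal of
all ${\sf b}\subseteq{\sf a}$ with $\pcf({\sf b})\subseteq\kappa+1$. We use the
following theorems of Shelah, all of which are in \cite{AM}. In each of them
${\sf a}$ is progressive and $\kappa$ is an infinite cardinal.

\medskip
\noindent {\bf (F1)} Any $\kappa$ members of $\prod{\sf a}$ have an upper bound
modulo $J_{\leq\kappa}[{\sf a}]$.

\medskip
\noindent {\bf (F2)} The pointwise cofinality of $\prod{\sf a}$ is
$\max\pcf({\sf a})$, and $J_{\leq\kappa}[{\sf a}]$ is generated by at most
$\kappa$ sets. Hence there is ${\cal F}\subseteq\prod{\sf a}$ with
$|{\cal F}|\leq\kappa$ such that for every $h\in\prod{\sf a}$ and
${\sf b}\in J_{\leq\kappa}[{\sf a}]$ some $f\in{\cal F}$ satisfies $h\leq f$
on ${\sf b}$.

\medskip
\noindent {\bf (F3)} If ${\sf a}$ is an interval of regular cardinals, then so
is $\pcf({\sf a})$.

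\medskip
\noindent {\bf (F4)} (Localization.) If ${\sf b}\subseteq\pcf({\sf a})$ is
progressive and $\theta\in\pcf({\sf b})$, then $\theta\in\pcf({\sf b}')$ for
some ${\sf b}'\subseteq{\sf b}$ with $|{\sf b}'|\leq|{\sf a}|$.

\medskip
\noindent {\bf (F5)} If $\kappa$ is singular of uncountable cofinality, there
is a club $C\subseteq\kappa$ of order type $\cf(\kappa)$ with
$\max\pcf\{\rho^+\mid\rho\in C\}=\kappa^+$.

\medskip
\noindent {\bf (F6)} Let $\mu$ be regular with $|{\sf a}|<\mu<\min({\sf a})$,
and let $\chi$ be large. Call $N\prec H_\chi$ $\mu$-{\em presentable} if
$|N|=\mu$, $\mu+1\subseteq N$, and $N$ is the union of an increasing continuous
chain $(N_\xi\mid\xi<\mu)$ of elementary submodels with $N_\xi\in N_{\xi+1}$.
Write ${\rm char}^N(\theta)=\sup(N\cap\theta)$. There is a parameter $p$ such
that, as $N$ ranges over the $\mu$-presentable models with $p\in N$, there are
at most $\max\pcf({\sf a})$ functions ${\rm char}^N\restriction{\sf a}$
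(cf.~\cite[\S5]{AM}).

\medskip
We also use repeatedly that a progressive set which is cofinal in a singular
cardinal $\rho$ has $\max\pcf$ at least $\rho^+$.

The first lemma turns localization into a bound on branches.

\begin{lemma}\label{capture}
Let $\delta<\kappa$ be uncountable cardinals, with $\delta$ regular. Suppose
that there is a progressive ${\sf a}$ with $|{\sf a}|<\delta$ and
$\Reg\cap(\delta,\kappa]\subseteq\pcf({\sf a})$. Let $T$ be a tree of height
$\delta$ with $|T|\leq\kappa$. Then there is a family of at most $\kappa$ sets,
each of size at most $\delta$, such that every branch of $T$ is captured by one
of them.
\end{lemma}

{\sc Proof.} We may assume that the nodes of $T$ are ordinals below $\kappa$.
For each limit ordinal $\gamma\leq\kappa$ fix an increasing cofinal map
$e_\gamma\colon\cf(\gamma)\rightarrow\gamma$. Let $M\prec H_\chi$ have size
$\kappa$, with $\kappa+1\subseteq M$ and with $T$ and the sequence of the
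$e_\gamma$ in $M$. Set
$${\cal Y}=\{Y\in M\mid \kappa\in Y\subseteq\kappa+1\ \wedge\ |Y|\leq\delta\}.$$
For $Y\in{\cal Y}$ and $s\in T$, let $\gamma_Y(s)$ be the least ordinal in $Y$
which is $\geq s$.

\bigskip
{\bf Claim.} Let $b$ be a branch and $Y\in{\cal Y}$. There is $Y'\in{\cal Y}$
with $Y\subseteq Y'$ such that $\gamma_{Y'}(s)<\gamma_Y(s)$ for all
$s\in b\setminus Y$.

\bigskip
{\sc Proof.} Set
${\sf c}=\{\cf(\gamma)\mid\gamma\in Y\wedge\cf(\gamma)>\delta\}$. This is a
progressive subset of $\pcf({\sf a})$, possibly empty. Write
$J=J_{\leq\kappa}[{\sf c}]$. If $s\in T\setminus Y$ and $\gamma=\gamma_Y(s)$ has
cofinality greater than $\delta$, let $p(s)$ be the least $\xi$ with
$e_\gamma(\xi)\geq s$. For $t\in T$ define $h_t\in\prod{\sf c}$ by
$$h_t(\theta)=\sup\{p(s)\mid s<_T t\ \wedge\ s\notin Y\ \wedge\
\cf(\gamma_Y(s))=\theta\}.$$
There are at most $\kappa$ nodes. By (F1) some $g\in\prod{\sf c}$ bounds all the
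$h_t$ modulo $J$. The functions $h_t$ are defined without reference to $b$, so
we may choose $g\in M$. We may also choose in $M$ a family ${\cal F}$ as in (F2)
for ${\sf c}$. Since $|{\cal F}|\leq\kappa$, we have ${\cal F}\subseteq M$.

Let $h$ be the pointwise supremum of $\{h_t\mid t\in b\}$. Then
$h\in\prod{\sf c}$, because the members of ${\sf c}$ are regular and greater
than $\delta$. Set
$$E=\{\theta\mid h(\theta)>g(\theta)\},\qquad
E_t=\{\theta\mid h_t(\theta)>g(\theta)\}.$$
The sets $E_t$ for $t\in b$ belong to $J$, increase along $b$, and have union
$E$. As $\delta$ is regular, every subset of $E$ of size less than $\delta$ lies
in a single $E_t$ and so belongs to $J$. By (F4), $E\in J$.

Choose $f'\in{\cal F}$ with $h\leq f'$ on $E$, and let $f=\max(g,f')$. Then
$f\in M$, and $h\leq f$ everywhere. Obtain $Y'$ from $Y$ by adding, for each
$\gamma\in Y$,
\begin{itemize}
\item the predecessor of $\gamma$, if $\gamma$ is a successor ordinal,
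\item the range of $e_\gamma$, if $\gamma$ is a limit ordinal with
$\cf(\gamma)\leq\delta$,
\item the ordinal $e_\gamma(f(\cf(\gamma)))$, if $\cf(\gamma)>\delta$.
\end{itemize}
Then $Y'\in{\cal Y}$. Let $s\in b\setminus Y$ and $\gamma=\gamma_Y(s)$, so that
$s<\gamma$. In each of the three cases we have added an ordinal in
$[s,\gamma)$. In the third case this is because
$p(s)\leq h(\cf(\gamma))\leq f(\cf(\gamma))$.
\done{Claim}

Given a branch $b$, start from $Y_0=\{\kappa\}$ and apply the Claim repeatedly
to get $Y_0\subseteq Y_1\subseteq\cdots$ in ${\cal Y}$. For $s\in b$, the
ordinals $\gamma_{Y_n}(s)$ decrease strictly for as long as $s\notin Y_n$.
Hence $b\subseteq\bigcup_{n<\omega}Y_n$. Since $\delta$ is regular and
uncountable, some $Y_n$ captures $b$. So ${\cal Y}$ is the required family.
\done{Lemma \ref{capture}}

With a finer bound on the levels, a tree gives $(*)_\kappa$.

\begin{lemma}\label{narrow}
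Let $\kappa$ be singular of uncountable cofinality $\delta$, and let
$(\kappa_i\mid i<\delta)$ be a strictly increasing continuous sequence of
cardinals with supremum $\kappa$. Let $T$ be a tree of height $\delta$ with
$|T_i|\leq\kappa_i^+$ for all $i$. If $T$ has a $\kappa$-spread family ${\cal B}$
of more than $\kappa$ branches, then $(*)_\kappa$ holds.
\end{lemma}

{\sc Proof.} Restricting $T$ to a club of levels preserves the hypotheses. So we
may assume that every $\kappa_i$ is singular and greater than $\delta$. Fix
injections $e_j\colon T_j\rightarrow\kappa_j^+$. For a branch $b$, write $b(j)$
for its node in $T_j$.

Let $i<\delta$ be a limit ordinal, and set ${\sf c}_i=\{\kappa_j^+\mid j<i\}$.
Each $t\in T_i$ determines a member of $\prod{\sf c}_i$, namely the function
sending $\kappa_j^+$ to the $e_j$-image of the predecessor of $t$ in $T_j$. By
(F1), these functions have a common bound $g_i$ modulo
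$J_{\leq\kappa_i^+}[{\sf c}_i]$. For $j<\delta$ set
$$g(j)=\sup\{g_i(\kappa_j^+)\mid j<i<\delta\ \wedge\ i\mbox{ is a limit}\}
<\kappa_j^+.$$
For $b\in{\cal B}$ let $E_b=\{j<\delta\mid e_j(b(j))>g(j)\}$. By the choice of
the $g_i$,
\begin{equation}\label{small}
\{\kappa_j^+\mid j\in E_b\cap i\}\in J_{\leq\kappa_i^+}[{\sf c}_i]
\quad\mbox{for every limit } i<\delta .
\end{equation}

We claim that some $E_b$ contains a club. Fix injections
$\pi_j\colon g(j)+1\rightarrow\kappa_j$. For $r<\delta$ set
$$Y_r=\bigcup_{j<\delta}\{t\in T_j\mid e_j(t)\leq g(j)\ \wedge\
\pi_j(e_j(t))<\kappa_r\}.$$
Then $|Y_r|\leq\kappa_r<\kappa$. Suppose that $E_b$ contains no club. For each
limit $j\notin E_b$ there is, by continuity, an $r<j$ with $b(j)\in Y_r$. By
Fodor's Lemma a single $r$ works for stationarily many $j$, and then $Y_r$
captures $b$. Since ${\cal B}$ is $\kappa$-spread, this happens for at most
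$\delta\cdot\kappa=\kappa$ branches $b\in{\cal B}$. This proves the claim.

Let $C\subseteq E_b$ be club. If $i<\delta$ is a limit point of $C$, then
$\max\pcf\{\kappa_j^+\mid j\in C\cap i\}$ is at most $\kappa_i^+$ by
(\ref{small}). It is at least $\kappa_i^+$, because the set is cofinal in the
singular cardinal $\kappa_i$. So $(\kappa_j\mid j\in C)$ witnesses $(*)_\kappa$.
\done{Lemma \ref{narrow}}

The last lemma of this section goes from pcf to trees. It is needed only for
Theorem \ref{main3}.

\begin{lemma}\label{build}
Let $\kappa$ be singular of uncountable cofinality $\delta$, and let
$(\kappa_i\mid i<\delta)$ be a strictly increasing continuous sequence of
cardinals with supremum $\kappa$ and $\kappa_0>\delta^+$. Set
${\sf c}_i=\{\kappa_j^+\mid j<i\}$ for $i\leq\delta$, and suppose that
$\max\pcf({\sf c}_\delta)=\kappa^+$. Then there is a tree $T$ of height
$\delta$, with levels indexed by the limit ordinals $i<\delta$, such that
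$|T_i|\leq\max\pcf({\sf c}_i)$ and $T$ has a $\kappa$-spread family of
$\kappa^+$ branches.
\end{lemma}

{\sc Proof.} For limit $i<\delta$ let $p_i$ be a parameter as in (F6) for
${\sf c}_i$ and $\mu=\delta^+$. Let ${\cal N}$ be the set of
$\delta^+$-presentable models which contain the sequence of the $p_i$ and the
sequence of the $\kappa_i$. Set
$$T_i=\{{\rm char}^N\restriction{\sf c}_i\mid N\in{\cal N}\},$$
and order the union of these sets by inclusion. By (F6) the levels have the
required size.

Every $g\in\prod{\sf c}_\delta$ belongs to some $N\in{\cal N}$, and then
$g<{\rm char}^N$ on ${\sf c}_\delta$. All members of
$J_{\leq\kappa}[{\sf c}_\delta]$ are bounded in $\kappa$. By (F1) and (F2) we can
therefore choose $N_\xi\in{\cal N}$ for $\xi<\kappa^+$ so that the functions
$f_\xi={\rm char}^{N_\xi}\restriction{\sf c}_\delta$ are increasing and cofinal
modulo the bounded sets. They give $\kappa^+$ distinct branches of $T$.

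Let $Y\subseteq T$ with $|Y|<\kappa$. For $\theta\in{\sf c}_\delta$ above $|Y|$
set $g(\theta)=\sup\{t(\theta)\mid t\in Y\wedge\theta\in{\rm dom}(t)\}$, so that
$g(\theta)<\theta$. If $Y$ captures the branch of $f_\xi$, then $f_\xi\leq g$
above $|Y|$. This holds for only boundedly many $\xi<\kappa^+$.
\done{Lemma \ref{build}}

\section{Trees from inner models.}

Let $W$ be an inner model and let $\rho$ be a cardinal of $W$ whose cofinality
$\delta$ in $V$ is uncountable. Fix in $V$ an increasing sequence
$\vec\rho=(\rho_i\mid i<\delta)$ which is cofinal in $\rho$. The tree
$T(W,\vec\rho)$ has $i$-th level
$$\{(i,A)\mid A\in{\cal P}(\rho_i)\cap W\},$$
where $(i,A)$ precedes $(i',A')$ if $i<i'$ and $A=A'\cap\rho_i$. Each
$A\in{\cal P}(\rho)\cap W$ gives a branch
$b_A=\{(i,A\cap\rho_i)\mid i<\delta\}$, and distinct sets give distinct
branches. We do not need $\vec\rho$ to be in $W$, and $\rho$ may well be
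regular in $W$.

If $V$ has many small sets, we need a reason for these branches to be spread.
Recall Shelah's principle ${\sf ADS}_\rho$. It asserts that there are unbounded
sets $A_\xi\subseteq\rho$, for $\xi<\rho^+$, such that for every $\eta<\rho^+$
there is $F\colon\eta\rightarrow\rho$ for which the sets
$A_\xi\setminus F(\xi)$, $\xi<\eta$, are pairwise disjoint. If $\rho$ is
regular, any $\rho^+$ unbounded sets with pairwise bounded intersections witness
this. If $\rho$ is singular, ${\sf ADS}_\rho$ follows from $\square_\rho$
(cf.~\cite[Ch.~XIII, \S4]{proper} and \cite[\S4]{CFM}).

\begin{lemma}\label{ads}
Let $\kappa$ be singular of uncountable cofinality $\delta$. Let $W$ be an inner
model and $\rho$ a cardinal of $W$ with $\rho^{+W}=\kappa^+$. Let
$(A_\xi\mid\xi<\kappa^+)$ witness ${\sf ADS}_\rho$ in $W$. Then

(1) $\cf(\rho)=\delta$, and

(2) for every increasing $\vec\rho=(\rho_i\mid i<\delta)$ cofinal in $\rho$, the
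branches $b_{A_\xi}$ form a $\kappa$-spread family of $\kappa^+$ branches of
$T(W,\vec\rho)$.
\end{lemma}

{\sc Proof.} Note that $|\rho|=\kappa$. We use twice the following remark: if
$\nu<\kappa$ is an infinite cardinal and $S\subseteq\kappa^+$ satisfies
$|S\cap\eta|\leq\nu$ for all $\eta<\kappa^+$, then $|S|\leq\nu^+<\kappa$.

(1) Write $\rho=\bigcup_{i<\delta}X_i$ as an increasing union of infinite sets
of size less than $\kappa$. Let $S_i$ be the set of $\xi$ such that
$A_\xi\cap X_i$ is unbounded in $\rho$. For $\eta<\kappa^+$, the disjoint tails
of the sets $A_\xi$ with $\xi\in S_i\cap\eta$ all meet $X_i$. So
$|S_i\cap\eta|\leq|X_i|$, and hence $|S_i|<\kappa$.

If $\cf(\rho)<\delta$, then each $A_\xi$ has a cofinal subset of size less than
$\delta$, and this subset lies in some $X_i$. If $\cf(\rho)>\delta$, then the
$\delta$ sets $A_\xi\cap X_i$ cannot all be bounded. In both cases
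$\kappa^+=\bigcup_{i<\delta}S_i$, which is impossible.

(2) Fix $\eta<\kappa^+$ and $F$ as in ${\sf ADS}_\rho$. For $\xi<\eta$ choose
$i(\xi)<\delta$ such that $A_\xi$ meets $[F(\xi),\rho_{i(\xi)})$. We claim that
the final segments
$$\{(i,A_\xi\cap\rho_i)\mid i\geq i(\xi)\}\qquad(\xi<\eta)$$
are pairwise disjoint. Suppose that $\xi\not=\zeta$, $i\geq i(\xi),i(\zeta)$,
and $A_\xi\cap\rho_i=A_\zeta\cap\rho_i$. Say $F(\xi)\geq F(\zeta)$. Any element
of $A_\xi\cap[F(\xi),\rho_i)$ then lies in both $A_\xi\setminus F(\xi)$ and
$A_\zeta\setminus F(\zeta)$, a contradiction.

In particular the branches are distinct. Moreover, an infinite set $Y$ captures
at most $|Y|$ of the branches with index below $\eta$. By the remark, if
$|Y|<\kappa$ then $Y$ captures fewer than $\kappa$ of them altogether.
\done{Lemma \ref{ads}}

\section{The proofs of the main results.}

{\sc Proof} of Theorem \ref{main1}. Set $\delta=\cf(\kappa)$. The set
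${\sf a}_\alpha$ is a progressive interval with
$|{\sf a}_\alpha|\leq|\alpha|<\delta$. By (F3) we have
$\Reg\cap(\delta,\kappa]\subseteq\pcf({\sf a}_\alpha)$. So Lemma \ref{capture}
applies to every tree of height $\delta$ and size at most $\kappa$.

(a) As $\kappa^+$ is regular in $W$ and $W\models\GCH$, it suffices to show that
$\kappa^+$ is not a successor cardinal of $W$. Suppose that
$\kappa^+=\rho^{+W}$. Whether $\rho$ is regular or singular in $W$, the
principle ${\sf ADS}_\rho$ holds there. By Lemma \ref{ads}, $\cf(\rho)=\delta$
and $T(W,\vec\rho)$ has a $\kappa$-spread family of $\kappa^+$ branches. Since
$W\models 2^{<\rho}=\rho$ and $|\rho|=\kappa$, this tree has at most $\kappa$
nodes. By Lemma \ref{capture}, all its branches are captured by $\kappa$ sets of
size at most $\delta$. Each of these sets captures at most $\kappa$ members of
the family. So the family has size at most $\kappa$, a contradiction.

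(b) Take $\rho=\kappa$. The tree $T(W,\vec\rho)$ has at most $\kappa$ nodes, and
it has a different branch for each member of ${\cal P}(\kappa)\cap W$. A set of
size at most $\delta$ captures at most $2^\delta$ branches. By Lemma
\ref{capture}, $|{\cal P}(\kappa)\cap W|\leq\kappa\cdot2^\delta=\kappa$.
\done{Theorem \ref{main1}}

{\sc Proof} of Corollary \ref{forcing}. Since $\aleph_\omega$ is a strong limit,
$2^{\aleph_\omega}=\max\pcf({\sf a}_\omega)$ and $2^{\aleph_1}<\aleph_\omega$.
As $\max\pcf({\sf a}_\omega)$ is regular, it differs from $\aleph_{\omega_1}$.
Apply Theorem \ref{main1} with $\alpha=\omega$ and $\kappa=\aleph_{\omega_1}$,
using part (b) for the first assertion and part (a) for the second.
\done{Corollary \ref{forcing}}

{\sc Proof} of Theorem \ref{main2}. Let $\vec\kappa=(\kappa_i\mid i<\cf(\kappa))$
be a strictly increasing continuous sequence of cardinals with supremum $\kappa$
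such that $|{\cal P}(\kappa_i)\cap W|\leq\kappa_i^+$ for all $i$. The $i$-th
level of $T(W,\vec\kappa)$ then has size at most $\kappa_i^+$.

In case (a) this tree has more than $\kappa$ branches, and they are
$\kappa$-spread because $\kappa$ is a strong limit. In case (b) it has a
$\kappa$-spread family of $\kappa^+$ branches by Lemma \ref{ads}. In either case
Lemma \ref{narrow} gives $(*)_\kappa$.

Now suppose that $\{\rho<\kappa\mid2^\rho=\rho^+\}$ is stationary and
co-stationary. Then $\kappa$ is a strong limit, and $(*)_\kappa$ fails by
\cite[Theorem 1.2]{GSS}. So (a) fails. Hence $|{\cal P}(\kappa)\cap W|=\kappa$,
and $\kappa^{+W}<\kappa^+$.
\done{Theorem \ref{main2}}

{\sc Proof} of Theorem \ref{main3}. (a) Since $\delta$ is a successor cardinal,
$\delta=\cf(\kappa)<\kappa$.

Suppose that (i) fails at $\alpha$, and set
${\sf a}=\Reg\cap(\delta,\aleph_\alpha)$. Then $|{\sf a}|<\delta$, and
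$\Reg\cap(\delta,\kappa]\subseteq\pcf({\sf a})$ by (F3). By Lemma \ref{capture},
a $\kappa$-spread family of branches of a tree as in (ii) has size at most
$\kappa$. So (ii) fails.

Suppose that (i) holds. Let $(\kappa_i\mid i<\delta)$ enumerate a club of
cardinals above $\delta^+$ as in (F5). For limit $i<\delta$ we have
$\kappa_i=\aleph_\alpha$ for some limit $\alpha<\delta$, and so
$\max\pcf\{\kappa_j^+\mid j<i\}<\kappa$. The tree from Lemma \ref{build}
therefore has size at most $\kappa$.

(b) That (ii) implies (i) is Lemma \ref{narrow}. For the converse, note that a
club subsequence of a witness to $(*)_\kappa$ is again a witness. By (F5) we may
therefore assume that the witness satisfies the hypotheses of Lemma \ref{build}.
The resulting tree has $|T_i|\leq\kappa_i^+$ for limit $i$. Reindexing by the
limit ordinals below $\delta$ gives (ii).
\done{Theorem \ref{main3}}

We end with two applications. The first derives one Woodin cardinal from the
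hypotheses of \cite{GSS}, using only the statement of weak covering.

\begin{cor}\label{woodin}
Each of the following implies that there is an inner model with a Woodin
cardinal.

(a) For some limit $\alpha<\aleph_\alpha$, we have
$\max\pcf({\sf a}_\alpha)>\aleph_{|\alpha|^+}\geq2^{|\alpha|^+}$.

(b) For some singular $\kappa$ of uncountable cofinality, the set
$\{\rho<\kappa\mid2^\rho=\rho^+\}$ is stationary and co-stationary.
\end{cor}

{\sc Proof.} If there is no inner model with a Woodin cardinal, then by
\cite{JS} the core model $K$ exists. It satisfies $\GCH$ and computes the
successor of every singular cardinal correctly. This contradicts Theorem
\ref{main1}(b) in case (a), and Theorem \ref{main2} in case (b).
\done{Corollary \ref{woodin}}

The second application concerns sets which are not intervals. It limits where a
large $\pcf({\sf a})$ can lie.

\begin{cor}\label{thin}
Let $\kappa$ and $W$ be as in Theorem \ref{main2}(b). If ${\sf a}$ is
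progressive and $|{\sf a}|<\cf(\kappa)$, then
$\{\rho<\kappa\mid\rho^+\in\pcf({\sf a})\}$ is not stationary.
\end{cor}

{\sc Proof.} By Theorem \ref{main2} there is a witness
$(\kappa_i\mid i<\cf(\kappa))$ to $(*)_\kappa$, and we may assume that
$\kappa_0>\cf(\kappa)$. If the set in question is stationary, then
${\sf b}=\pcf({\sf a})\cap\{\kappa_i^+\mid i<\cf(\kappa)\}$ is cofinal in
$\kappa$. Hence $\max\pcf({\sf b})>\kappa$. But every subset of ${\sf b}$ of
size at most $|{\sf a}|$ is bounded in $\kappa$, so by $(*)_\kappa$ its pcf lies
below $\kappa$. This contradicts (F4).
\done{Corollary \ref{thin}}

We do not know whether the square assumption in Theorem \ref{main1}(a) is
necessary. The proof uses it only when $\kappa^+$ is the successor of a singular
cardinal $\rho$ of $W$, and then only through ${\sf ADS}_\rho$.

\end{document}
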